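\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ii}{\mathrm i}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\stab}{\operatorname{stab}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Cf}{\mathrm{Cf}_G(n,\PP^1_*)}

\title[Malcev Lie algebras of orbit configuration spaces]
{A short computation of the Malcev Lie algebra of the configuration
spaces attached to finite subgroups of $\mathrm{PSL}_2(\C)$}
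\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group of homographies of $\PP^1$. Maassarani proved
that the rational Malcev Lie algebra of the orbit configuration space
$\Cf$ is isomorphic to the completion of its associated graded and to an
explicit Lie algebra $\widehat\fp_n(G)$. We give a short, self-contained
proof. The quadratic relations of $\fp_n(G)$ are all instances of a single
one, which we read once as a residue and once on a torus. The passage from
$\C$ to $\Q$ is linear algebra.
\end{abstract}

\maketitle

\section*{Introduction}

The nilpotent quotients of the fundamental group of a space are described,
rationally, by its Malcev Lie algebra. For configuration spaces this Lie
algebra has been found in two ways. One goes through cohomological models,
as in the work of Kohno \cite{Koh} and Bezrukavnikov \cite{Bez}. The other,
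which descends from Chen \cite{Chen} and Drinfeld \cite{Dr}, compares the
monodromy of a flat connection with relations in the group. It has been
carried out for:
\begin{enumerate}
\item configuration spaces of closed surfaces of positive genus
\cite{CEE,En2};
\item orbit configuration spaces of groups of roots of unity acting on
$\C^\times$ \cite{En1};
\item orbit configuration spaces of arbitrary finite subgroups of
$\mathrm{PSL}_2(\C)$, by Maassarani \cite{M19}.
\end{enumerate}

This paper concerns the last case. Fix a finite subgroup
$G\subset\mathrm{PSL}_2(\C)$ and $n\geq1$. Let $\PP^1_*\subset\PP^1$ be the
locus where $G$ acts freely, and let $\Gamma_n$ be the fundamental group of
\[
\Cf=\{(z_1,\dots,z_n)\in(\PP^1_*)^n \mid z_i\notin Gz_j \text{ for } i\neq j\}.
\]
We reprove the main theorem of \cite{M19} (Theorem \ref{main} below): the
Malcev Lie algebra $\Lie(\Gamma_n(\Q))$, the completion of its associated
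graded, and the completion of the Lie algebra $\fp_n(G)(\Q)$ of Definition
\ref{defp} are isomorphic filtered Lie algebras.

We keep the connection of \cite{M19} and the plan of composing its monodromy
with a map in the opposite direction. We replace the three long steps of
that proof, as follows.

In Section 1 we view $\Cf$ as the complement of an arrangement of
hypersurfaces in $(\PP^1)^n$. The quadratic relations of $\fp_n(G)$ then
become a single relation $[X_D,X_Z]=0$, where $D$ is a hypersurface and
$Z\subset D$ is a stratum of codimension two. This relation says that a
residue vanishes, and flatness follows without expanding the curvature in
partial fractions.

In Section 2 we realize the same relation by the two circles of a small
torus. Only their homology classes matter. We therefore need no fibration
theorem, no generating set of $\Gamma_n$, no braid relations and no action
of $G^n$ on conjugacy classes. Section 3 recalls Quillen's description of
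the Malcev Lie algebra, and Section 4 deduces the theorem over $\C$.

In Section 5 we encode the grading by a derivation and apply a $\Q$-linear
retraction $\C\to\Q$ to it. This takes the place of the torsors under
pro-unipotent group schemes used in \cite{M19} and in \cite{SW}.

Each of these devices has a precedent. The residue criterion for flatness is
Kohno's for hyperplane arrangements \cite{Koh}, and Shen \cite{Sh} gives it
for logarithmic connections on more general compactifications. The tori are
a homological form of the local relations in arrangement groups \cite{Ran}.
Cornulier \cite{Cor} characterized gradable nilpotent Lie algebras by a
derivation, and proved descent for them. Our contribution is the proof
obtained by putting these ideas together, and we prove all that we need of
them. Apart from textbook analysis, topology and algebra, the only outside
input is the result of Quillen stated in Section 3.

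One can also approach the theorem through the holonomy Lie algebra, by
combining the main theorem of \cite{Koh}, the cohomology ring computed in
\cite{M20}, and descent. The argument below needs neither minimal models,
nor Hodge theory, nor any knowledge of $H^2(\Cf)$.

\section{The connection on $\Cf$ and its monodromy}

We describe the arrangement (\ref{ssarr}) and rewrite the presentation of
$\fp_n(G)$ in terms of it (\ref{sslie}). We then define the connection
(\ref{ssconn}), prove that it is flat (\ref{ssflat}) and take its monodromy
(\ref{ssmon}). Throughout, $Y=(\PP^1)^n$, $M=\Cf$ and
$S=\PP^1\setminus\PP^1_*$. The letters $i,j,k,l$, when used as indices of
coordinates, denote distinct elements of $\{1,\dots,n\}$.

\subsection{The arrangement}\label{ssarr}
An element $h\neq1$ of $G$ is conjugate in $\mathrm{PSL}_2(\C)$ to a map
$z\mapsto\zeta z$ with $\zeta\neq1$. So it has two fixed points, at which
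its derivative differs from $1$. The set $S$ of all these fixed points is
finite and $G$-stable. The space $M$ is the complement in $Y$ of the
hypersurfaces
\[
D_i(p)=\{z_i=p\},\qquad D_{ij}(g)=\{z_i=gz_j\}\qquad(p\in S,\ g\in G).
\]
Each is isomorphic to $(\PP^1)^{n-1}$, and the only coincidences among them
are $D_{ij}(g)=D_{ji}(g^{-1})$. Let $\cA$ be the set of these hypersurfaces,
and $\cA_i$ the subset of those whose equation involves $z_i$.

\begin{lemma}\label{transv}
Two distinct members of $\cA$ meet transversally.
\end{lemma}

\begin{proof}
If exactly one of them belongs to $\cA_i$ for some $i$, then the $i$-th
coordinate direction is tangent to exactly one of them. Otherwise they are
either $D_i(p)$ and $D_i(q)$, which are disjoint, or $D_{ij}(g)$ and
$D_{ij}(gh)$ with $h\neq1$. The latter meet where $z_j$ is a fixed point of
$h$, and there $g$ and $gh$ have different derivatives.
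\end{proof}

A \emph{stratum} is a connected component of the intersection of two
distinct members of $\cA$. It is a submanifold of $Y$ of codimension two.

\subsection{The Lie algebra $\fp_n(G)$}\label{sslie}

\begin{definition}[\cite{M19}]\label{defp}
The $\Q$-Lie algebra $\fp=\fp_n(G)(\Q)$ has generators $X_{ij}(g)$ and
$X_i(p)$ and the following relations, where $g,g'\in G$ and $p,q\in S$:
\begin{gather}
X_{ij}(g)=X_{ji}(g^{-1}),\tag{1}\\
\sum_{p\in S}X_i(p)+\sum_{j\neq i}\sum_{g\in G}X_{ij}(g)=0,\tag{2}\\
[X_{ij}(g),X_{kl}(g')]=0,\tag{3}\\
[X_{ij}(g),X_{kj}(g'g)+X_{ki}(g')]=0,\tag{4a}\\
[X_k(p),X_{ij}(g)]=0,\tag{4b}\\
[X_j(p),X_i(q)]=0\quad\text{if } q\notin Gp,\tag{5}\\
\Big[X_{ij}(g),\,X_j(p)+X_i(gp)+\sum_{h\in\stab(p)}X_{ij}(gh)\Big]=0,\tag{6}\\
\Big[X_j(p),\,X_i(gp)+\sum_{h\in\stab(p)}X_{ij}(gh)\Big]=0.\tag{7}
\end{gather}
\end{definition}
\setcounter{equation}{7}

We grade $\fp=\bigoplus_{k\geq1}\fp^k$ by giving the generators degree one,
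and put $\fp_\C=\fp\otimes\C$. A hat denotes the completion of a graded
object for the degree, filtered by the degree.

By (1), there is one generator $X_D$ for each $D\in\cA$. For a stratum $Z$
we put $X_Z=\sum_{D\supset Z}X_D$.

\begin{lemma}\label{pres}
The Lie algebra $\fp$ is presented by the generators $X_D$, $D\in\cA$, and
the relations
\begin{align}
\sum_{D\in\cA_i}X_D&=0 &&\text{for } 1\leq i\leq n,\tag{L}\\
[X_D,X_Z]&=0 &&\text{for every } D\in\cA \text{ and every stratum } Z\subset D.\tag{Q}
\end{align}
\end{lemma}

\begin{proof}
Relation (L) is (2). To list the strata inside a given $D$, substitute the
equation of $D$ into the equations of the other members of $\cA$. Recall
that $D_j(q)$ misses $D_j(p)$ for $q\neq p$, and that $D_{ij}(gh)$ cuts
$D_{ij}(g)$ along the loci $z_j=p$ with $hp=p$. We obtain the following
table, in which $h$ runs over $\stab(p)$.
\[
\renewcommand{\arraystretch}{1.2}
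\begin{array}{c|l|l|c}
D & \text{equation of $Z$ in $D$} & \text{other members containing $Z$}
  & \text{(Q) is}\\ \hline
D_{ij}(g) & z_k=g'z_l & D_{kl}(g') & \text{(3)}\\
 & z_k=g'gz_j & D_{kj}(g'g),\ D_{ki}(g') & \text{(4a)}\\
 & z_k=p & D_k(p) & \text{(4b)}\\
 & z_j=p & D_j(p),\ D_i(gp),\ D_{ij}(gh)\ (h\neq1) & \text{(6)}\\ \hline
D_j(p) & z_k=g'z_l & D_{kl}(g') & \text{(4b)}\\
 & z_i=q\notin Gp & D_i(q) & \text{(5)}\\
 & z_i=gp & D_i(gp),\ D_{ij}(gh) & \text{(7)}
\end{array}
\]
The last column uses $[X_D,X_D]=0$. Thus the relations (Q) are exactly the
relations (3)--(7).
\end{proof}

From now on we use only this presentation.

\subsection{The connection}\label{ssconn}
Fix lifts $\tilde p\in\C^2\setminus\{0\}$ of the points $p\in S$ and
$\tilde g\in\mathrm{SL}_2(\C)$ of the elements $g\in G$. On a small open
subset of $Y$, lift each $z_i$ to a holomorphic map $v_i$ with values in
$\C^2\setminus\{0\}$. There each $D\in\cA$ has a reduced equation $f_D$,
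namely $\det(v_i,\tilde p)$ for $D_i(p)$ and $\det(v_i,\tilde gv_j)$ for
$D_{ij}(g)$ with $i<j$. Put
\begin{equation}\label{omega}
\omega=\sum_{D\in\cA}X_D\,d\log f_D.
\end{equation}
Multiplying $v_i$ by a unit $u$ adds $\sum_{D\in\cA_i}X_D\,d\log u$ to
$\omega$, and this is zero by (L). So $\omega$ is a closed meromorphic
$1$-form on $Y$ with values in $\fp^1_\C$, holomorphic on $M$. For a loop
$\gamma$ in $M$ we write
\[
\per(\gamma)=\frac1{2\pi\ii}\int_\gamma\omega .
\]
This depends only on the homology class of $\gamma$. If $\gamma$ lies in an
open set where \eqref{omega} holds, then $\per(\gamma)=\sum_Dw_DX_D$, where
$w_D$ is the winding number of $f_D$ along $\gamma$.

\subsection{Flatness}\label{ssflat}
Products of forms are taken in the enveloping algebra $\mathrm U\fp_\C$. We
use the fact that a product of projective lines carries no nonzero
holomorphic form of positive degree.

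\begin{proposition}\label{flat}
We have $\omega\wedge\omega=0$.
\end{proposition}

\begin{proof}
Fix $D\in\cA$ and consider the meromorphic form
\[
\alpha=[X_D,\omega]=\sum_{D'\neq D}[X_D,X_{D'}]\,d\log f_{D'}
\]
on $Y$. It has no pole along $D$, so it pulls back to a meromorphic form
$\alpha|_D$ on $D$. By Lemma \ref{transv}, the function $f_{D'}|_D$ has
simple zeros along the strata contained in $D\cap D'$, and no other zeros.
Hence, if $f_Z$ denotes a reduced local equation of $Z$ in $D$, we have
locally
\[
\alpha|_D=\sum_{Z\subset D}[X_D,X_Z]\,d\log f_Z+(\text{a holomorphic form}).
\]
By (Q), the form $\alpha|_D$ is holomorphic on $D\simeq(\PP^1)^{n-1}$, so it
is zero.

Near a point of $D$ that lies on no other member of $\cA$, write
$\omega=X_D\,d\log f_D+\eta$ with $\eta$ holomorphic. Then
$\alpha=[X_D,\eta]$ and
\[
\omega\wedge\omega=\frac{df_D\wedge\alpha}{f_D}+\eta\wedge\eta .
\]
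Since $\alpha|_D=0$, the numerator vanishes at every point of $D$, so
$\omega\wedge\omega$ is holomorphic near the chosen point. As $D$ was
arbitrary, $\omega\wedge\omega$ is holomorphic outside the strata, which
have codimension two. By Hartogs' theorem it is holomorphic on $Y$, and
therefore zero.
\end{proof}

\subsection{The monodromy representation}\label{ssmon}
For a based loop $\gamma\colon[0,1]\to M$, solve
\[
F'(t)=\frac1{2\pi\ii}\,F(t)\,\omega(\gamma'(t)),\qquad F(0)=1,
\]
degree by degree in $\widehat{\mathrm U}\fp_\C$, and put
$\rho(\gamma)=F(1)$. Since $d\omega=\omega\wedge\omega=0$, the Frobenius
theorem, applied modulo each degree, shows that $\rho(\gamma)$ depends only
on the homotopy class of $\gamma$. We get a homomorphism
$\rho\colon\Gamma_n\to(\widehat{\mathrm U}\fp_\C)^\times$ with
\begin{equation}\label{first}
\rho(\gamma)=1+\per(\gamma)+(\text{terms of degree}\geq2).
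\end{equation}
Each $\rho(\gamma)$ is group-like. Indeed, $\omega$ takes primitive values,
so $\Delta F$ and $F\otimes F$ solve the same initial value problem.

\section{Loops in $\Cf$}

We need two facts about $\Gamma_n$: its rational abelianization is $\fp^1$
(\ref{ssmer}), and each relation (Q) comes from a pair of commuting elements
(\ref{sstori}).

\subsection{Meridians}\label{ssmer}
A \emph{meridian} of $D\in\cA$ is the oriented boundary of a small
holomorphic disc that crosses $D$ transversally at one point and misses the
other members of $\cA$. The part of $D$ lying on no other member is
connected, so all meridians of $D$ have the same class $m_D\in H_1(M,\Q)$.
By \eqref{omega}, $\per(m_D)=X_D$.

\begin{proposition}\label{hone}
The map $\per$ is an isomorphism from $H_1(M,\Q)$ onto $\fp^1$.
\end{proposition}

\begin{proof}
A loop in $M$ bounds a disc in the simply connected manifold $Y$. In general
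position, this disc avoids the strata and crosses the members of $\cA$
transversally. Removing neighbourhoods of the crossings shows that the $m_D$
span $H_1(M,\Q)$.

Fix the coordinates $z_j$, $j\neq i$, in distinct orbits of $\PP^1_*$, and
let $z_i$ vary. The resulting sphere crosses each member of $\cA_i$ once,
transversally and at distinct points, and it misses the other members. Hence
$\sum_{D\in\cA_i}m_D=0$. So $X_D\mapsto m_D$ defines a linear surjection
$\fp^1\to H_1(M,\Q)$, and $\per$ is a left inverse to it.
\end{proof}

\subsection{Commuting loops}\label{sstori}

\begin{proposition}\label{torus}
For every $D\in\cA$ and every stratum $Z\subset D$, there are commuting
elements $a,b\in\Gamma_n$ with $\per(a)=X_D$ and $\per(b)=X_Z-X_D$.
\end{proposition}

\begin{proof}
Choose a point of $Z$ that lies only on those members of $\cA$ which contain
$Z$. Take local coordinates $(x,y,w)\in\C\times\C\times\C^{n-2}$ centred at
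this point, with $x=f_D$ and $Z=\{x=y=0\}$. We work in the slice $w=0$.

Let $D'\neq D$. By Lemma \ref{transv}, the function $y\mapsto f_{D'}(0,y)$
has a simple zero at $0$ if $D'\supset Z$. Otherwise it does not vanish at
$0$. Choose a small $\varepsilon>0$ such that none of these functions
vanishes for $0<|y|\leq\varepsilon$. Then choose $\delta>0$ such that no
$f_{D'}$ with $D'\neq D$ vanishes on the solid torus
\[
T=\{|x|\leq\delta,\ |y|=\varepsilon\}.
\]
The torus $\partial T$ lies in $M$, so the loops
$a(t)=(\delta e^{2\pi\ii t},\varepsilon)$ and
$b(t)=(\delta,\varepsilon e^{2\pi\ii t})$ commute.

The function $f_D=x$ has winding number $1$ along $a$ and $0$ along $b$. For
$D'\neq D$, we may deform the loops inside $T$ to compute the winding numbers
of $f_{D'}$. There $a$ is contractible and $b$ is homotopic to
$t\mapsto(0,\varepsilon e^{2\pi\ii t})$. So $f_{D'}$ has winding number $0$
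along $a$. Along $b$ it has winding number $1$ if $D'\supset Z$, and $0$
otherwise. This gives the stated periods. Finally, carry $a$ and $b$ to the
base point along a common path.
\end{proof}

\section{Reminders on Malcev Lie algebras}

This section fixes the conventions on filtrations and states the result of
Quillen that we use.

A \emph{complete filtered Lie algebra} is a Lie algebra $\fg$ with subspaces
$\fg=F_1\fg\supset F_2\fg\supset\cdots$ such that
$[F_k\fg,F_l\fg]\subset F_{k+l}\fg$ and $\fg=\varprojlim\fg/F_k\fg$. If $\fg$
is defined over $\Q$, we put
$\fg_\C=\varprojlim\big((\fg/F_k\fg)\otimes\C\big)$. This is a complete
filtered Lie algebra containing $\fg$, with associated graded
$(\gr\,\fg)\otimes\C$. We shall use the following fact, which is proved by
induction on the quotients by $F_k$ and passage to the limit.
\begin{itemize}
\item[$(*)$] A filtered linear map between complete filtered vector spaces
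that is bijective on the associated graded spaces is an isomorphism of
filtered spaces.
\end{itemize}

Let $\Gamma$ be a group. Complete the Hopf algebra $\Q[\Gamma]$ with respect
to the powers of its augmentation ideal. The \emph{Malcev Lie algebra}
$\Lie(\Gamma(\Q))$ is the Lie algebra of primitive elements of this
completion, with the induced filtration. It is a complete filtered Lie
algebra, and it contains $\log\gamma$ for every $\gamma\in\Gamma$. By Quillen
(\cite{Q1} and \cite[Appendix A]{Q2}), the graded Lie algebra
$\gr\,\Lie(\Gamma(\Q))$ is generated in degree one, and sending $\gamma$ to
the class $[\log\gamma]_1$ of $\log\gamma$ modulo $F_2$ gives an isomorphism
\begin{equation}\label{quillen}
\Gamma^{\mathrm{ab}}\otimes\Q\ \simeq\ \gr_1\Lie(\Gamma(\Q)).
\end{equation}
In what follows, $\fm=\Lie(\Gamma_n(\Q))$.

\section{The isomorphism over $\C$}

The commuting loops give a surjection $\fp\to\gr\,\fm$ (\ref{ssphi}). The
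monodromy shows that it is bijective and identifies $\fm_\C$ with
$\widehat\fp_\C$ (\ref{ssrho}).

\subsection{A morphism from $\fp$ to $\gr\,\fm$}\label{ssphi}

\begin{proposition}\label{phi}
There is a surjective morphism of graded Lie algebras
$\phi\colon\fp\to\gr\,\fm$ such that $\phi(\per\gamma)=[\log\gamma]_1$ for
all $\gamma\in\Gamma_n$.
\end{proposition}

\begin{proof}
By Proposition \ref{hone} and \eqref{quillen}, the formula defines a linear
isomorphism $\phi\colon\fp^1\to\gr_1\fm$. In particular the $\phi(X_D)$
satisfy (L). If $a$ and $b$ are as in Proposition \ref{torus}, then $\log a$
and $\log b$ commute. Hence $[\phi(X_D),\phi(X_Z)-\phi(X_D)]=0$, which is
(Q). So $\phi$ extends to $\fp$. It is onto because $\gr_1\fm$ generates
$\gr\,\fm$.
\end{proof}

\subsection{The morphism induced by the monodromy}\label{ssrho}

\begin{proposition}\label{overC}
The morphism $\phi$ is an isomorphism, and $\fm_\C\simeq\widehat\fp_\C$ as
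filtered Lie algebras.
\end{proposition}

\begin{proof}
The homomorphism $\rho$ extends to a filtered algebra morphism from the
completion of $\Q[\Gamma_n]$ to $\widehat{\mathrm U}\fp_\C$. This extension
respects the coproducts, because the $\rho(\gamma)$ are group-like. The
primitive elements of $\widehat{\mathrm U}\fp_\C$ form $\widehat\fp_\C$, so we
obtain a filtered morphism of $\Q$-Lie algebras
\[
r\colon\fm\to\widehat\fp_\C,\qquad r(\log\gamma)=\log\rho(\gamma).
\]
By \eqref{first}, the morphism $\gr(r)\circ\phi\colon\fp\to\fp_\C$ sends
$\per(\gamma)$ to $\per(\gamma)$. It is thus the inclusion in degree one, and
hence in all degrees. Therefore $\phi$ is injective, and so bijective. The
$\C$-linear extension $\fm_\C\to\widehat\fp_\C$ of $r$ induces
$(\phi\otimes\C)^{-1}$ on the associated graded spaces, and $(*)$ applies.
\end{proof}

\section{The isomorphism over $\Q$}

We express the existence of a grading as a linear condition, which descends
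from $\C$ to $\Q$ (\ref{sseuler}), and we conclude (\ref{ssproof}).

\subsection{Euler derivations}\label{sseuler}
An \emph{Euler derivation} of a complete filtered Lie algebra $\fg$ is a
derivation $E$ such that $(E-k)F_k\fg\subset F_{k+1}\fg$ for all $k\geq1$.

\begin{lemma}\label{descent}
Let $\fg$ be a complete filtered Lie algebra over $\Q$. If $\fg_\C$ has an
Euler derivation, then there is an isomorphism of filtered Lie algebras
$\widehat{\gr}\,\fg\to\fg$ that induces the identity of $\gr\,\fg$.
\end{lemma}

\begin{proof}
Let $E_\C$ be an Euler derivation of $\fg_\C$, and choose a $\Q$-linear map
$\lambda\colon\C\to\Q$ with $\lambda(1)=1$. The maps
$\mathrm{id}\otimes\lambda$ on the quotients $(\fg/F_k\fg)\otimes\C$ define a
filtered retraction $\Lambda\colon\fg_\C\to\fg$. It satisfies
$\Lambda[x,y]=[x,\Lambda y]$ for $x\in\fg$ and $y\in\fg_\C$. Put
$E=\Lambda\circ E_\C|_\fg$. For $x,y\in\fg$ we have
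\[
E[x,y]=\Lambda\big([E_\C x,y]+[x,E_\C y]\big)=[Ex,y]+[x,Ey],
\]
and for $x\in F_k\fg$ we have $(E-k)x=\Lambda(E_\C-k)x\in F_{k+1}\fg$. So $E$
is an Euler derivation of $\fg$.

For $l>k$, the operator $E-k$ acts on $\gr_l\fg$ by the nonzero scalar $l-k$.
By $(*)$ it is bijective on $F_{k+1}\fg$. Since it maps $F_k\fg$ into
$F_{k+1}\fg$, every $\xi\in\gr_k\fg$ has a unique lift $s(\xi)\in F_k\fg$ with
$Es(\xi)=k\,s(\xi)$. If $\xi'\in\gr_l\fg$, then $[s(\xi),s(\xi')]$ lifts
$[\xi,\xi']$, and $E$ multiplies it by $k+l$. By uniqueness it equals
$s([\xi,\xi'])$. So $s$ extends to a filtered Lie algebra morphism
$\widehat{\gr}\,\fg\to\fg$ inducing the identity of $\gr\,\fg$. It is an
isomorphism by $(*)$.
\end{proof}

\subsection{Proof of the theorem}\label{ssproof}

\begin{theorem}[Maassarani \cite{M19}]\label{main}
For every finite subgroup $G\subset\mathrm{PSL}_2(\C)$ and every $n\geq1$,
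there are isomorphisms of filtered Lie algebras
\[
\widehat\fp_n(G)(\Q)\ \simeq\ \widehat{\gr}\,\Lie(\Gamma_n(\Q))\ \simeq\
\Lie(\Gamma_n(\Q)).
\]
\end{theorem}

\begin{proof}
The first isomorphism is the completion of $\phi$, by Proposition
\ref{overC}. Multiplication by $k$ in degree $k$ is an Euler derivation of
$\widehat\fp_\C$. By Proposition \ref{overC} again, $\fm_\C$ has an Euler
derivation, and Lemma \ref{descent} gives the second isomorphism.
\end{proof}

\begin{remark}
Since $\fp$ is generated by $\fp^1$ with quadratic relations, the theorem
gives the $1$-formality of $\Cf$. We have used only that $S$ is finite, is
$G$-stable and contains the fixed points of the elements $h\neq1$ of $G$. The
proof therefore applies unchanged to any such $S$, which is the extension
treated in \cite{M17}. The case $G=\{1\}$, $S=\emptyset$ needs no separate
argument.
\end{remark}

\end{document}
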